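# Convergence of the variational method in (1+1)-dimensional relativistic scalar field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous matrix product states (cMPS) were first applied to relativistic fields with a momentum cutoff, which was later removed for scalar fields. The evidence that they reach the interacting vacuum has been numerical. We prove that the variational energy density converges to the exact one in every $P(\phi)_2$ model, at every coupling, in infinite volume and without ultraviolet cutoff. The error at bond dimension $D$ is at most a power of $1/D$ plus a finite-size correction of the exact theory at a length proportional to $\log D$. With a uniform mass gap, and in particular at weak coupling, the whole error is bounded by a power of $1/D$. The proof combines an area law in the continuum with a construction that turns a localized state into a translation-invariant cMPS at polynomial cost.

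## 1. Introduction: what is left of Feynman's arguments

A variational calculation comes with half of an error estimate. If $e(D)$ is the lowest energy density in a class of trial states of size $D$, and $e_0$ is that of the vacuum, then
$$e_0\le e(D),$$
but nothing is said about the difference. In a relativistic quantum field theory it is not even clear that the difference tends to zero. Feynman gave three reasons for pessimism [1]: high frequencies dominate the energy, trial states have to be extensive, and non-Gaussian expectation values are hard to compute.

Haegeman, Cirac, Osborne, Verschelde and Verstraete met these objections with cMPS, at the price of a cutoff term in the Hamiltonian [2]. Tilloy removed the cutoff for scalar fields by building the cMPS on the free vacuum [3]. These constructions give finite, computable trial energies. That they approach $e_0$, and do so at an acceptable cost, has been inferred from simulations. Here we prove the missing half of the error estimate for polynomial scalar theories.

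## 2. An ansatz without cutoff: relativistic continuous matrix product states

The cMPS class was introduced in [4] and its calculus developed in [5]. The relativistic version now covers several fields and excited states [6]. These states are dense in Fock space [3,5], but density gives no rate, and the infinite-volume vacuum is not a Fock vector.

Rigorous rates are known in other settings. On gapped spin chains, the area law [7] leads to local approximations of polynomial bond dimension [8], and there is an area law for lattice $\phi^4$ models [9]. In the continuum there are error bounds for conformal correlation functions [10] and for the free Dirac field [11]. We know of no such bound for cMPS in an interacting relativistic theory.

Set the bare mass to one and $\omega(p)=\sqrt{p^2+1}$. Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R)$, with vacuum $\Omega$, annihilators $a(x)$ and free Hamiltonian $H_0=d\Gamma(\omega)$. The field is $\phi=J*q$, where $q=a+a^\dagger$ and $\hat J=(2\omega)^{-1/2}$. We identify $\mathcal F$ with the square-integrable functions of the white noise $q$.

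Fix a real polynomial $P$ of degree $2k\ge4$, with positive leading coefficient and $P(0)=0$. Put
$$H_\ell=H_0+V_\ell,\qquad V_\ell=\int_0^\ell{:}P(\phi(x)){:}\,dx,\qquad E(\ell)=\inf\operatorname{spec}H_\ell .$$
Guerra, Rosen and Simon [14] proved that
$$E(\ell)=e_0\ell+b-\eta(\ell),\qquad 0\le\eta(\ell)\le b,\qquad \eta(\ell)\downarrow0 .\tag{1}$$
This defines the exact energy density $e_0$ and the finite-size correction $\eta$.

The ansatz of [3] is $\mathrm{Tr}_{\rm aux}\,\mathcal P\exp\int dx\,[Q\otimes1+R\otimes a^\dagger(x)]\,\Omega$, with constant $D\times D$ matrices. In infinite volume it has the following meaning. We require that $Q+Q^\dagger+R^\dagger R=0$ and that
$$Q\rho+\rho Q^\dagger+R\rho R^\dagger=0\tag{2}$$
has a unique density matrix $\rho$ as solution. The amplitudes
$$e^{(w-x_j)Q}R\cdots Re^{(x_2-x_1)Q}Re^{x_1Q},\qquad 0<x_1<\dots<x_j<w,\tag{3}$$
define an isometry $W:\mathbb C^D\to\mathcal F([0,w])\otimes\mathbb C^D$. An observable on $[0,w]$ has expectation value $\langle O\rangle=\mathrm{Tr}\,\rho W^\dagger OW$.

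The operators $a(x)$ and $\partial_xa(x)$ insert $R$ and, up to a sign, $[Q,R]$ [5]. Writing $|A|^2=A^\dagger A$, normal-ordered correlators therefore obey
$$|\langle a^\dagger(x_1)\cdots a(x_j)\rangle|\le\|R\|^j,\qquad \langle|a(y)-a(0)|^2\rangle\le y^2\|[Q,R]\|^2 .\tag{4}$$
We have $\omega(p)=1+\int_0^\infty\kappa(y)|e^{ipy}-1|^2dy$ with $\kappa(y)=K_1(y)/(\pi y)\le Cy^{-2}e^{-y/2}$. The energy density is thus
$$e(Q,R)=\Big\langle a^\dagger(0)a(0)+\int_0^\infty\kappa(y)|a(y)-a(0)|^2dy+{:}P(\phi(0)){:}\Big\rangle .$$
Let $e(D)$ be its infimum over bond dimensions at most $D$.

**Main result.** *There is a constant $C$, depending only on $P$, such that for all $T\ge1$ and $D\ge e^{CT}$,*
$$0\le e(D)-e_0\le\frac{\eta(T)}{T}+Ce^{-T}.\tag{5}$$
*In particular $e(D)-e_0=o(1/\log D)$ at every coupling, including critical points and broken phases.*

For the lower bound, attenuate the state on $[0,\ell]$ by a loss channel whose amplitude is smooth, vanishes at the ends and equals one on $[1,\ell-1]$. This multiplies normal-ordered correlators by the amplitudes. By (4), the resulting density matrix on $\mathcal F$ has $\langle H_\ell\rangle=\ell\,e(Q,R)+O(1)$. Hence $e(Q,R)\ge e_0$.

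The upper bound occupies Sections 3–5, in which $C$ changes from line to line. We use three standard facts [13–15].

*Nelson's symmetry.* Let $\mathbb E$ denote the average over the Euclidean free field $\phi(t,x)$. The Feynman–Kac formula holds with either coordinate as time, so $Z(L,s)=\langle\Omega,e^{-sH_L}\Omega\rangle$ is symmetric in $L$ and $s$. The ground state of $H_s$ has overlap at least $e^{-Cs}$ with $\Omega$ [14], whence
$$-LE(s)-Cs\le\log Z(L,s)\le-LE(s)\qquad(s\ge1).\tag{6}$$

*Hypercontractivity.* A polynomial $X$ of degree $j$ in the field satisfies $\|X\|_s\le(s-1)^{j/2}\|X\|_2$ for $s\ge2$. For $j\le2k$ and $\Sigma\ge1$, Hölder's inequality with $s=4\Sigma$ then gives
$$\|\Psi\|_2=1,\quad\|\Psi\|_4\le e^{\Sigma}\quad\Longrightarrow\quad\|X\Psi\|_2\le C\Sigma^k\|X\|_2 .\tag{7}$$

*Stability.* Write $\alpha(\tilde P)=-e_0(\tilde P)$ for the pressure, now allowing constant terms. If the leading term of $\tilde P$ is fixed and the coefficient of $z^j$ is $O(\lambda^{2k-j})$, with $\lambda\ge1$, then
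$$\alpha(\tilde P)\le C\lambda^{2k}.\tag{8}$$
This is Nelson's estimate with the coefficients tracked. With momentum cutoff $\Lambda$, the action $U$ of a unit square is at least $-C(\lambda^{2k}+\log^k\Lambda)$, and the remainder has $L^2$ norm at most $C\lambda^{2k}\Lambda^{-1/C}$. Hypercontractivity gives $\Pr(U<-s)\le e^{-s^2}$ for $s\ge C\lambda^{2k}$, and the checkerboard estimate [15] gives (8).

## 3. An area law in the continuum

For $T\ge1$ and $0<d\le1$, consider the unit vectors
$$\Phi_0\propto e^{-TH_L}\Omega,\qquad \Phi\propto e^{-dH_0}\Phi_0,$$
and assume $\|e^{-dH_0}\Phi_0\|\ge\frac12$. We show that, for every $0<\delta<1$ and every cut $\mathcal F=\mathcal F((-\infty,y))\otimes\mathcal F((y,\infty))$,
$$\Phi\text{ lies within }\delta\text{ of a vector of Schmidt rank at most }(e^T/\delta)^C,\tag{9}$$
with $C$ independent of $L$, $d$ and $y$.

Translate the cut to the origin and call the interaction interval $I$. Put $S=\{d\le|t|\le T+d\}$ and $U=\int_{S\times I}{:}P(\phi){:}$, and let $U_+$ be the part of $U$ with $t>0$. Then
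$$\Phi=\frac{\mathbb E[e^{-U_+}|\,q]}{\sqrt{Z'}},\qquad Z'=\mathbb E\,e^{-U}=\langle\Omega,e^{-LH_S}\Omega\rangle\ge e^{-LE(2T)-CT},\tag{10}$$
where $H_S$ has its interaction on $S$. The inequality $Z'\le Z(L,2T)$ holds for every $L$, and $\Omega$ overlaps the ground state of $H_S$. Hence $H_S\ge E(2T)$.

### The cost of a defect

Let $c\ge0$ and a complex function $h$ belong to $L^{4k}(S\times I)$, and define
$$P_{t,x}(z)=\operatorname{Re}\,(e^{-c\partial^2/2}P)(z+h),\qquad \beta=c+c^k+|h|+|\operatorname{Im}h|^{2k},$$
$$\mathcal N(\beta)=\int_{S\times I}\beta+\int_{I\setminus[-1,1]}\sup_{t\in S}\beta\;dx .$$
We need the following variant of the local pressure bounds of [15], valid for any bounded interval $I$:
$$\log\mathbb E\exp\Big(-\int_{S\times I}{:}P_{t,x}(\phi){:}\Big)\le-|I|E(2T)+C+C\mathcal N(\beta).\tag{11}$$

We first show that $\alpha(P_{t,x})\le\alpha(P)+C\beta$. The pressure is finite and convex in the lower coefficients, hence locally Lipschitz. For $\beta\le1$ the coefficients of $P_{t,x}-P$ are $O(\beta)$, which settles that case.

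For $\beta>1$, write $P_{t,x}(z)=\tilde P(z+h_1)$ with $h_1=\operatorname{Re}h$. The coefficients of $\tilde P$ obey the hypothesis of (8) with $\lambda=1+\sqrt c+|\operatorname{Im}h|$. Shift the field by a smooth function equal to $h_1$ on a large square and to zero outside a unit collar. The Cameron–Martin density is $\exp\int(h_1\phi-h_1^2/2)$ over the square, times a collar factor. Cauchy–Schwarz removes that factor at a cost in the exponent proportional to the perimeter. Thus
$$\alpha(P_{t,x})\le\tfrac12\alpha(2\tilde P-2h_1z)-\tfrac12h_1^2\le C\lambda^{2k}+C|h_1|^{\frac{2k}{2k-1}}-\tfrac12h_1^2\le C\beta .$$

Now let $c$ and $h$ be step functions, and let $E_x$ be the ground-state energy of $H_0+\int_S{:}P_{t,x}{:}\,dt$. Taking $x$ as time bounds the left side of (11) by $-\int_IE_x\,dx$. Computing $E_x$ from a long strip with $t$ as time, and using (1), gives
$$-E_x\le\int_S\alpha(P_{t,x})\,dt\le-E(2T)+b+C\int_S\beta\,dt .$$

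If $s=\sup_t\beta\in(0,1]$, the same argument applies to $P+(P_{t,x}-P)/s$, with $\beta/s$ in place of $\beta$. The polynomial $P_{t,x}$ is the mixture of this one and $P$ with weights $s$ and $1-s$. Concavity of the ground-state energy and $H_S\ge E(2T)$ therefore replace $b$ by $sb$ in the last display. Integrating over $x$ proves (11) for step functions.

In general, average $c$ and $h$ over a fine grid containing the lines $x=\pm1$. By convexity this does not increase $\mathcal N(\beta)$. The actions converge in $L^2$, and Fatou's lemma gives (11).

### The modes that cross the cut

The Euclidean field is $J_{|t|}*q$ plus independent Dirichlet fields in the half-planes $t>0$ and $t<0$, where $\hat J_t=e^{-t\omega}(2\omega)^{-1/2}$. Wrapping the Fourier contour around the branch cut gives, for $\operatorname{Re}z>0$,
$$J_t(z)=\frac1\pi\int_1^\infty e^{-sz}\,\frac{\sin(tp+\pi/4)}{\sqrt{2p}}\,ds,\qquad p=\sqrt{s^2-1}.$$
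Hence $J=J_0\ge0$ on the real axis, and $|J_t(z)|\le C(\operatorname{Re}z)^{-1/2}e^{-\operatorname{Re}z}$. For $t\ge1$ and $|\operatorname{Im}z|\le\frac12$, the Fourier integral also gives $|J_t(z)|\le Ce^{-t/2}$. Combining the two bounds,
$$|J_t(z)|\le C(\operatorname{Re}z)^{-1/2}e^{-(\operatorname{Re}z+t)/4},\qquad|\operatorname{Im}z|\le\tfrac12 .\tag{12}$$

Split $q=q_<+q_>$ at the origin. Partition $(0,\infty)$ into the intervals $[2^{-i},2^{1-i}]$ and $[i,i+1]$, $i\ge1$. The normalized Legendre polynomials on these intervals form an orthonormal basis $f_j$. For $x<0$,
$$J_{|t|}*q_>=\sum_ju_jm_j,\qquad u_j=q(f_j),\qquad m_j=J_{|t|}*f_j .$$

Suppose $f_j$ has degree $l$ on $[y,y+\Delta]$. Bernstein's bound for the ellipse with parameter 2, together with (12), gives
$$|m_j(t,x)|\le C2^{-l}\Big(\frac{\Delta}{y+|x|}\Big)^{1/2}e^{-(y+|x|+|t|)/5}.$$
Define $\|h\|_*=\sup_{t,\,x<0}|x|^{1/(8k)}e^{(|x|+|t|)/5}|h(t,x)|$. Since $\Delta\le y$, we get $\|m_j\|_*\le Ce^{-(i+l)/C}$. Ordering the basis by $i+l$,
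$$\|m_j\|_*\le\sigma_j:=Ce^{-\sqrt j/C}.$$

We also need the tails of $u_j$ in the state $\Phi$. By Cameron–Martin,
$$\mathbb E\,e^{\pm u_j-1/2}e^{-U(\phi)}=\mathbb E\,e^{-U(\phi\pm J_{|t|}*f_j)}.$$
Moreover $\mathcal N(|J_{|t|}*f_j|)\le C$, by (12) and $\|f_j\|_1\le1$. So (10) and (11) give $\langle\Phi,e^{|u_j|}\Phi\rangle\le e^{CT}$.

For $B\ge1$, let $\mathcal G$ be the event that $|u_j|\le Bj$ for all $j$, and likewise for the mirror modes of $q_<$. It is a product of a left and a right event, and
$$\|\Phi-1_{\mathcal G}\Phi\|^2\le e^{CT-B}.\tag{13}$$

### Factorization

Let $Y$ be the conditional mean of the upper Dirichlet field, given its values on $x=0$. By the Markov property the remainder consists of independent fields $\phi_<$ and $\phi_>$ in the two quadrants. Explicitly,
$$Y(\cdot,x)=e^{-|x|\omega_D}(2\omega_D)^{-1/2}q',$$
where $q'$ is a white noise and $\omega_D^2=1-\partial_t^2$ with a Dirichlet condition at $t=0$. We extend $Y$ evenly in $t$.

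The variance of $Y$ is at most $C(1+|\log|x||)e^{-|x|}$. For $|x|\ge1$, the variance of $\partial_tY$ is at most $Ce^{-|x|}$. The linear maps from $q'$ to $Y(\cdot,x)$, and for $|x|\ge1$ to $\partial_tY(\cdot,x)$, have $L^2$ operator norm at most $e^{-|x|}$. Sobolev's inequality then shows that $\mathcal N(|Y|)$ has mean at most $CT$ and Lipschitz constant at most $C\sqrt T$ in $q'$. Gaussian concentration gives
$$\mathbb E\,e^{s\mathcal N(|Y|)}\le e^{C_sT}\qquad\text{for each }s>0.\tag{14}$$

Define
$$G_<(q_<;h)=\mathbb E_{\phi_<}\exp\Big(-\int{:}P(\phi_<+J_t*q_<+h){:}\Big).$$
The integral runs over the part of $S\times I$ with $t>0$ and $x<0$, and the Wick ordering is that of the full field. Define $G_>$ similarly. Then
$$\sqrt{Z'}\,\Phi=\mathbb E_Y\big[G_<(q_<;Y+J_t*q_>)\,G_>(q_>;Y+J_t*q_<)\big].\tag{15}$$

The squared norm of $G_<(\cdot\,;h)$ is an average over the field $\psi=\phi_<+J_{|t|}*q_<$, with an independent copy of $\phi_<$ for $t<0$. Take absolute values, and reorder with respect to the covariance of $\psi$. This produces the polynomial $P_{t,x}$ with
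$$c=\operatorname{Var}(Y+J_{|t|}*q_>)\le C(1+|\log|x||)e^{-|x|}.$$
The full field is $\psi$ plus an independent centred Gaussian field. Consequently $\int{:}P_{t,x}(\psi){:}_\psi$ is the conditional expectation of $\int{:}P_{t,x}(\phi){:}$. Jensen's inequality and (11) yield, with $I_<=I\cap(-\infty,0)$,
$$\log\|G_<(\cdot\,;Y+h)\|^2\le-|I_<|E(2T)+CT+C\mathcal N(|Y|)+C\|h\|_*+C\|\operatorname{Im}h\|_*^{2k}.\tag{16}$$
The exponent in $G_<$ is a continuous polynomial in $h$, and (16) for multiples of $P$ gives uniform integrability. So $h\mapsto G_<(\cdot\,;Y+h)$ is analytic with values in $L^2(q_<)$.

Insert $h=\sum_{j\le j_0}u_jm_j$ and expand in Chebyshev polynomials of the variables $u_j/(Bj)$. For $u_j$ use the ellipse with foci $\pm Bj$ and imaginary semi-axis $1/(j^2\sigma_j)$. Its Bernstein parameter satisfies $r_j\ge1+1/(Bj^3\sigma_j)$. On the product of these ellipses, $\|h\|_*\le CB$ and $\|\operatorname{Im}h\|_*\le2$. The norms of the Chebyshev coefficients therefore sum to at most the supremum of $\|G_<\|$ there, times
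$$\prod_j\Big(1+\frac2{r_j-1}\Big)\le\exp\Big(2B\sum_jj^3\sigma_j\Big)\le e^{CB}.$$

Expand $G_>$ in the same way. On $\mathcal G$ the Chebyshev polynomials are bounded by one, so the product in (15) becomes an absolutely convergent sum of product vectors. This bounds the sum of its Schmidt coefficients, which we denote by $\|\cdot\|_{\rm tr}$. The bound survives $j_0\to\infty$, because each factor converges in $L^2$ on $\mathcal G$ and the trace norm is weakly lower semicontinuous.

Average over $Y$ using (14). The extensive factors cancel against (10), leaving
$$\|1_{\mathcal G}\Phi\|_{\rm tr}\le e^{C(T+B)}.$$
Truncating a vector to Schmidt rank $\chi$ costs at most its trace norm divided by $\sqrt\chi$. With (13) and $B=CT+2\log(2/\delta)$, this proves (9).

## 4. Keeping the high frequencies in check

We next extract from $\Phi$ a smooth, compactly supported state of low energy. We may take $T$ large, since $R=0$ gives $e(D)\le0$. Set
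$$r=e^T,\qquad L=e^{C_1T},\qquad d=L^{-C_2},\qquad n=\lceil d^{-2}\rceil .$$
Further parameters $M,K,\tau,\delta$, each of size $e^{\pm CT}$, will be fixed in that order. We write "poly" for a factor $e^{CT}$ that does not depend on the parameters still to be fixed. A quantity is *negligible* if it is $O(e^{-AT})$ for every $A$.

Convexity of $s\mapsto\log Z(L,s)$, together with (1) and (6), gives
$$\langle H_L\rangle_{\Phi_0}\le\frac1T\log\frac{Z(L,T)}{Z(L,2T)}\le L\Big(e_0+\frac{\eta(T)}T\Big)+C.\tag{17}$$
Since $H_0+2V_L\ge-CL$, it follows that $\langle H_0\rangle_{\Phi_0}\le CL$, and so $\|(1-e^{-dH_0})\Phi_0\|^2\le CdL$.

Passing from $\Phi_0$ to $\Phi$ does not increase $\langle H_0\rangle$. Both vectors have $L^4$ norm at most $e^{CLT}$, by (6) for $4P$. By (7), $\langle V_L\rangle$ changes by at most $CL(LT)^k\sqrt d$. For $C_2$ large, $\Phi$ thus satisfies both (17) and the assumption of Section 3.

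The potential energy just outside $[0,L]$ is also controlled. For $X=\int_L^{L+2r+1}{:}P(\phi(0,x)){:}\,dx$, the Markov property across $x=L$ and (10) give
$$|\langle X\rangle_\Phi|\le\|X\|_2\,e^{-LE(2T)}/Z'\le e^{C_0T},\tag{18}$$
with $C_0$ independent of $C_1$ and $C_2$. The left edge is the same. We fix $C_1=C_0+2$.

The annihilator $a(x)$ differentiates with respect to $q(x)$. In (10) it inserts $-X_x$, where $X_x=\int J_t(y-x){:}P'(\phi(t,y)){:}\,dt\,dy$ over the region of $U_+$. Apply Cauchy–Schwarz, then (7) with $\Psi=(e^{-U}/Z')^{1/2}$, then (12). For $x$ at distance at least one from $[0,L]$, this gives
$$\|a(x)\Phi\|^2\le\mathbb E[X_x^2e^{-U}]/Z'\le{\rm poly}\cdot e^{-\operatorname{dist}(x,[0,L])/2}.$$
The probability of a particle outside $[-r,L+r]$ is therefore negligible. So is the probability of more than $n$ particles, which is at most $4e^{-2dn}$.

Discard the components with more than $n$ particles. Multiply the others by $\prod_i\zeta(x_i)$, where $\zeta$ equals one on $[-r,L+r]$ and falls smoothly to zero within unit distance. After normalization we obtain a vector $\Phi_1$ with real wave functions, negligibly far from $\Phi$.

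Let $\nabla$ be the gradient in all particle coordinates. From $\|\nabla^s\Phi\|\le\|H_0^s\Phi\|\le C_sd^{-s}$ and the Leibniz rule,
$$\|\nabla^s\Phi_1\|\le C_sn^s\qquad\text{for every }s.\tag{19}$$

Finally, put $w=2r+1$ and define a truncated energy density supported on $[0,w]$:
$$\hat h=\int_r^{r+1}dx\Big[a^\dagger(x)a(x)+\int_\tau^r\kappa(y)|a(x+y)-a(x)|^2dy+{:}P(\phi^r(x)){:}\Big].$$
Here $\phi^r=J^r*q$ and $J^r=J1_{[-r,r]}$. Let $\hat h_t$ be its translate by $t$.

Because $0\le J^r\le J$, the squared $L^2$ norm of $\int_0^1({:}\phi^j{:}-{:}(\phi^r)^j{:})$ is at most $j!\int_{-1}^1[(J*J)^j-(J^r*J^r)^j]$, which is negligible. Also $\|\Phi_1\|_4\le3^{n/2}$. By (7) and (19), replacing $\phi^r$ by $\phi$ on $[-2r-1,L+2r+1]$, and $\Phi_1$ by $\Phi$, changes energies negligibly. The kinetic terms omitted from $\hat h$ are positive. Thus (17) and (18) give, for every $\tau$,
$$\int_{\mathbb R}dt\,\langle\hat h_t\rangle_{\Phi_1}\le L\Big(e_0+\frac{\eta(T)}T+Ce^{-T}\Big).\tag{20}$$

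## 5. Restoring translation invariance

On a lattice one can repeat a good block and average over translations [8]. In the continuum, finite constant matrices cannot keep an exact period. We let the auxiliary system emit a long train of blocks, mark its end with one extra particle, and start again from that particle.

We describe configurations by the gaps between neighbouring particles, expanded in Laguerre functions. This representation has been used for numerical work on particle systems [12].

### An ideal train

Put $\ell=L+10r+2$. A block on $[0,\ell]$ consists of $\Phi_1$, translated into $[4r,\ell-4r]$, and one spectator particle with a fixed smooth real wave function in $[\ell-1,\ell]$. Let $\Theta$ be the product of $M$ consecutive blocks. It has at most $n_0=M(n+1)$ particles.

Order the particles and use the gaps $g_i=x_i-x_{i-1}$, with $x_0=0$. This identifies $\mathcal F(\mathbb R_+)$ with $\mathcal W=\bigoplus_{j\ge0}L^2(\mathbb R_+)^{\otimes j}$. We call the tensor factors *letters*, the vectors *words*, and the vacuum the empty word $\varnothing$.

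The spectators keep every gap of $\Theta$ below $\ell+1$. Let $f$ be a fixed smooth normalized bump, translated into $[2\ell,2\ell+1]$. It is orthogonal to every letter of $\Theta$.

For any pair of unit vectors $(\Theta,f)$ with this orthogonality property, define $A:\mathcal W\to L^2(\mathbb R_+)\otimes\mathcal W$ by
$$A\varnothing=f\otimes\Theta,\qquad A(u\otimes v)=(u-\langle f,u\rangle f)\otimes v .$$
This is a contraction, and it is isometric on words whose letters are orthogonal to $f$.

Let $\Xi_{ij}$ be obtained from the components of $\Theta$ with at least $i$ letters, by keeping the first $i$ letters and applying $A$ successively $j+1$ times to the remaining word. For $t\ge0$ put
$$\xi_t=\sum_{i,j\ge0}1\big(x_i\le t<x_{i+1},\ \ x_{i+j}\le t+w<x_{i+j+1}\big)\,\Xi_{ij}.\tag{21}$$
The terms are orthogonal. Since $A$ is isometric on the words that occur,
$$\|\xi\|^2:=\int_0^\infty\|\xi_t\|^2dt=\sum_i\|g_{i+1}^{1/2}\,\Xi_{i0}\|^2.\tag{22}$$

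For our train, let $x_*$ be the position of the last spectator and $x_{**}$ that of the marker following it. Then (21) reads
$$\xi_t=1(x_*>t+w)\,\Theta+1(x_*\le t+w,\ x_{**}>t)\,\Theta\otimes f\otimes\Theta .$$
Hence $\|\xi\|^2=\langle x_{**}\rangle=(M+2)\ell+O(1)$. A window of length $w$ meets at most one copy of $\Phi_1$, spectator or marker, so it holds at most $n$ particles.

For $t\le(M-1)\ell$ we have $\xi_t=\Theta$. Each of these $M-1$ periods contributes to $\int\langle\xi_t,\hat h_t\xi_t\rangle dt$ the integral in (20), plus $O(1)$ for the spectator.

The remaining times fill an interval of length at most $4\ell$. Their number and potential terms are bounded by poly, because a Wick monomial of degree at most $2k$ with square-integrable kernel is bounded by a multiple of $(N+1)^k$, where $N$ counts the particles in the window.

The remaining kinetic term needs more care. Moving the marker with all other particles fixed displaces it relative to the whole next train, so its derivative involves the total momentum of $\Theta$. The blocks are independent and, being real, have zero mean momentum. The mean square total momentum is therefore at most $M\cdot{\rm poly}$, and
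$$\|\nabla\Theta\|^2+\|\nabla(\Theta\otimes f\otimes\Theta)\|^2\le M\cdot{\rm poly}.$$
The indicators in $\xi_t$ do not change when a particle moves inside the window. The kinetic contribution of the remaining times is thus at most
$${\rm poly}\int_0^\infty\kappa(y)\min(1,My^2)\,dy\le\sqrt M\cdot{\rm poly}.$$
Choosing $M=\lceil e^{CT}\rceil$ with $C$ large, we obtain for every $\tau$
$$\|\xi\|^{-2}\int_0^\infty\langle\xi_t,\hat h_t\xi_t\rangle\,dt\le e_0+\frac{\eta(T)}T+Ce^{-T}.\tag{23}$$

### Finitely many letters and a finite memory

Since $\partial_{g_i}=\sum_{j\ge i}\partial_{x_j}$, (19) gives $\|\partial_{g_i}^s\Theta\|\le C_s\Lambda^s$, with $\Lambda={\rm poly}$ independent of $s$.

Let $\mathcal L_K$ be the span of the first $K$ Laguerre functions $L_j(g)e^{-g/2}$. They are eigenfunctions of $-\partial_gg\partial_g+g/4$ with eigenvalues $j+\frac12$. Smooth compactly supported functions on $[0,\infty)$ lie in the domain of every power of this operator. Projecting one letter of $\Theta$, or $f$, onto $\mathcal L_K$ therefore costs at most $C_s(\ell\Lambda^2/K)^s$ for every $s$. With $K=\lceil\ell\Lambda^2\rceil^2$ this is negligible. Let $f'$ be the normalized projection of $f$.

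Next we convert the rank across a point of space into a rank between letters. Consider a component of $\Theta$ with a fixed number of letters, and the cut after letter $i$. Let $y$ be the least multiple of a small number $\epsilon$ that exceeds $x_i$. Replace the argument $g_{i+1}$ by $g_{i+1}+y-x_i$. This changes the vector by at most $C\epsilon\Lambda$.

For each of the at most $M\ell/\epsilon+1$ values of $y$, the new function is $\Theta$ evaluated at positions of two kinds. Those left of $y$ depend only on $g_1,\dots,g_i$. Those right of $y$ are $y+g_{i+1},\,y+g_{i+1}+g_{i+2},\dots$, and depend only on the other gaps. This piece is thus the image of $\Theta$ under a product of contractions across $y$.

Only one block is cut at $y$, so (9) applies to each piece, up to a negligible error. For any $\delta'=e^{-AT}$, the component is therefore within $C\epsilon\Lambda+2(M\ell/\epsilon+1)\delta'$ of a vector of rank at most $(M\ell/\epsilon+1)(e^T/\delta')^C$.

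Successive singular value truncations achieve the ranks at all cuts simultaneously, with an error at most the sum of the individual errors [16]. Apply them to each component. Then project every letter onto $\mathcal L_K\ominus\mathbb Cf'$, which does not increase the ranks, and normalize.

For any prescribed $\delta=e^{-AT}$, suitable choices of $\epsilon$ and $\delta'$ give a word $\Theta'$ with
$$\|\Theta'-\Theta\|+\|f'-f\|\le\delta,\qquad\text{all ranks at most }\chi=e^{C_AT}.$$

### The matrices

Let $\mathcal W'$ be spanned by $\varnothing$, the components of $\Theta'$ and all their contractions over initial letters. Its dimension is at most $1+n_0^2\chi$. The map $A'$ built from $(\Theta',f')$ is an isometry from $\mathcal W'$ to $\mathcal L_K\otimes\mathcal W'$.

The auxiliary space is $\mathcal L_K\otimes\mathcal W'$, viewed as a space of $\mathcal W'$-valued functions $u(g)$. On it we define
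$$Qu=\partial_gu,\qquad Ru=A'u(0).\tag{24}$$
Integration by parts gives $Q+Q^\dagger+R^\dagger R=0$. The Laguerre recurrences give $\|Q\|\le K$, $\|R\|^2\le K$ and $\|gu\|\le4K\|u\|$.

To solve (2), let $\sigma$ be the kernel of $\rho$ with both arguments at $g=0$. Since $e^{sQ}$ shifts $g$ and decays, (2) is equivalent to
$$\rho=\int_0^\infty e^{sQ}A'\sigma A'^\dagger e^{sQ^\dagger}ds,\qquad \sigma=\mathrm{Tr}_{\mathcal L_K}A'\sigma A'^\dagger=\mathcal T\sigma+\langle\varnothing,\sigma\varnothing\rangle\,|\Theta'\rangle\langle\Theta'| .$$
Here $\mathcal T$ traces out the first letter and annihilates the empty word. Cross terms vanish because $f'$ is orthogonal to all the other letters. As $\mathcal T$ is nilpotent, the solution is unique up to normalization: $\sigma\propto\sum_i\mathcal T^i|\Theta'\rangle\langle\Theta'|$.

Insert this solution into (3), and substitute $t=x_i+s$ in the $i$th term. For an observable $O$ on $[0,w]$, with translates $O_t$, we find
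$$\langle O\rangle=\|\xi'\|^{-2}\int_0^\infty\langle\xi'_t,O_t\xi'_t\rangle\,dt,\tag{25}$$
where $\xi'$ is (21) for the pair $(\Theta',f')$.

It remains to compare $\xi'$ with $\xi$. We have $\|A-A'\|\le C\delta$, and so $\|\Xi_{ij}-\Xi'_{ij}\|\le C(j+1)\delta$. In each term of (21), $t$ ranges over a length at most $g_{i+1}$. Moreover $\|g^{1/2}v\|^2\le\|v\|\|gv\|$. Hence the terms with $i\le n_0$ and $j\le n$ differ in total by at most $\delta^{1/2}\,{\rm poly}$, and so do the squared norms (22). These terms exhaust $\xi$, so the other terms of $\xi'$ have squared norm at most $\delta^{1/2}\,{\rm poly}$. Altogether,
$$\|\xi-\xi'\|\le\delta^{1/4}\,{\rm poly}.$$

By (4), $e(Q,R)$ differs from $\langle\hat h\rangle$ by at most $C\tau K^3$ plus a negligible term. Fix $\tau=e^{-T}K^{-3}$. We have $\|\hat h(N+1)^{-k}\|\le C/\tau$. In $\xi$ the number $N$ is at most $n$, and in $\xi'$ its $j$th factorial moment is at most $(wK)^j$, by (4). The expectation values of $\hat h$ in (23) and (25) therefore differ by at most $\delta^{1/4}\,{\rm poly}$.

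Fix $\delta=e^{-AT}$ so that this is below $e^{-T}$. The matrices (24) then have size at most $K(1+n_0^2\chi)\le e^{CT}$, and
$$e(Q,R)\le e_0+\frac{\eta(T)}T+Ce^{-T}.$$
This completes the proof of (5).

## 6. Application 1: massive theories

Let $V$ and $V'$ be the interaction integrated over $[-1,0]$ and $[\ell,\ell+1]$. We say that the theory has a *uniform mass gap* if the Hamiltonians $H=H_\ell+sV+s'V'$ have a gap at least $\gamma>0$ above their ground state, for all $s,s'\in[0,1]$ and all large $\ell$. Glimm, Jaffe and Spencer proved a gap uniform in the space cutoff for the interaction $\lambda P$ with $\lambda$ small [17].

*With a uniform mass gap, and in particular at weak coupling, there is $\theta>0$ such that*
$$0\le e(D)-e_0\le CD^{-\theta}.\tag{26}$$

By (5) it suffices to show that $\eta$ decays exponentially. We use the argument that derives clustering from a gap and a finite propagation speed [18].

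Let $\Psi$ and $E$ be the ground state and ground-state energy of $H$. For a fixed large $t$, the semigroup $e^{-tH}$ maps $L^2$ to $L^4$ with norm at most $e^{C\ell}$ [13]. So $\|\Psi\|_4\le e^{C\ell}$, and (7) bounds $\|V\Psi\|$ and $\|V'\Psi\|$ by $C\ell^k$.

Let $\mu$ be the spectral measure of $H-E$ between these two vectors, with the ground state removed. It is real and supported in $[\gamma,\infty)$. For $s,s'\in(0,1)$, second-order perturbation theory gives $\partial_s\partial_{s'}E=-2\int\nu^{-1}d\mu(\nu)$.

The Hamiltonian propagates at unit speed [13], so $e^{itH}Ve^{-itH}$ commutes with $V'$ for $|t|<\ell$. Thus $\int\sin(t\nu)\,d\mu(\nu)=0$ for these $t$. If $G$ is a centred Gaussian variable of variance $\ell/\gamma$, then
$$\frac1\nu=\frac{e^{-\ell\nu^2/(2\gamma)}}\nu+\int_0^\infty\sin(t\nu)\Pr(|G|>t)\,dt .$$
Integrating against $\mu$ gives $|\partial_s\partial_{s'}E|\le C\ell^{2k}e^{-\gamma\ell/2}$.

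Integration over $s$ and $s'$ gives the same bound for $|\eta(\ell+2)-2\eta(\ell+1)+\eta(\ell)|$. Since $\eta\to0$, summing twice yields $\eta(\ell)\le Ce^{-\gamma\ell/3}$, and (26) follows.

## 7. Application 2: local observables

Feynman's first objection was that a better energy need not mean better low-energy physics. For the Wick powers of the field, (5) settles the matter.

Fix $1\le j\le2k$ and let $F(s)=e_0(P+sz^j)$, a concave function near $s=0$. Where it exists, $F'(0)$ is the vacuum expectation value of ${:}\phi^j{:}$. Take any cMPS with $e(Q,R)\le e_0+\Delta$. The variational lower bound for the perturbed polynomial reads $F(s)\le F(0)+\Delta+s\langle{:}\phi^j{:}\rangle$. For small $s>0$, therefore,
$$\frac{F(s)-F(0)-\Delta}{s}\le\langle{:}\phi^j{:}\rangle\le\frac{F(0)-F(-s)+\Delta}{s}.$$

If $F$ is differentiable at zero, every sequence of cMPS with $e(Q,R)-e(D)\to0$ as $D\to\infty$ has $\langle{:}\phi^j{:}\rangle\to F'(0)$.

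If moreover $F(s)=F(0)+sF'(0)+O(s^2)$, the choice $s=\sqrt\Delta$ bounds the error by $C\sqrt\Delta$. By concavity, this expansion holds for almost every value of the coefficient of $z^j$. Under (26), states within $O(D^{-\theta})$ of the optimum then reproduce the observable to $O(D^{-\theta/2})$.

## 8. Conclusion

Translation-invariant cMPS reach the exact vacuum energy density of every $P(\phi)_2$ theory, with no cutoff in the Hamiltonian. With a uniform mass gap, accuracy $\varepsilon$ needs a bond dimension only polynomial in $1/\varepsilon$. This is the kind of guarantee previously available for gapped spin chains.

The result has limits. The exponent $\theta$ is not optimized, and the proof does not show that a numerical search finds the optimum. The hypothesis of Section 6 excludes degenerate vacua, although (5) covers them and gives a power law whenever $\eta$ decays exponentially. Finally, Section 3 relies on a positive Euclidean measure and on super-renormalizability, so the corresponding statement for the Gross–Neveu model studied in [2] remains open.
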